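\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Counting reduced bases in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{LLL-reduced bases, random lattices, Hecke operators, Eisenstein series}
\subjclass[2020]{Primary 11H55, 11F72, 11P21}

\begin{abstract}
We prove the conjecture of Kim and Venkatesh that the number of LLL-reduced bases of a random $n$-dimensional lattice has standard deviation at most $e^{-cn^2}$ times its mean. The proof is unconditional and also covers Siegel reduction and BKZ reduction with fixed block size. We show further that the mean gives an asymptotic formula for every individual lattice that is not exponentially skew.
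\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
By the reduction theory of Lagrange, a generic lattice in the plane has only one reduced basis up to signs. The notions of reduction used in large dimension are much weaker, and a lattice can have a great many reduced bases. In this paper we count them.

Let $b_1, \ldots, b_n$ be a basis of $\R^n$ with Gram--Schmidt vectors $b_i^*$, and write $a_i = |b_i^*|$ and $b_j = b_j^* + \sum_{i<j} u_{ij} b_i^*$. Let ${\rm pr}_i$ be the projection orthogonal to $b_1, \ldots, b_{i-1}$. The basis is \emph{size-reduced}\footnote{Allowing $u_{ij} = -1/2$ affects only a null set of lattices.} if $-1/2 < u_{ij} \leq 1/2$ for all $i<j$. We fix one of the following conditions, and call a size-reduced basis \emph{reduced} if it satisfies this condition for all $i < n$.
\begin{itemize}
\item[(S)] Siegel reduction with $0 < \delta < 1$: \ $a_{i+1}^2 \geq \delta a_i^2$.
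\item[(L)] LLL reduction \cite{LLL} with $1/4 < \delta \leq 1$: \ $a_{i+1}^2 + u_{i, i+1}^2 a_i^2 \geq \delta a_i^2$.
\item[(B)] BKZ reduction \cite{SE} with $1/4 < \delta \leq 1$ and block size $\beta \geq 2$: \ $|v|^2 \geq \delta a_i^2$ for every non-zero $v$ in the lattice generated by the ${\rm pr}_i(b_j)$ with $i \leq j \leq \min(i + \beta - 1, n)$.
\end{itemize}
Put $T = \delta^{-1/2}$ in case (S) and $T = (\delta - 1/4)^{-1/2}$ in case (L). In these two cases let $\beta = 2$ and $\tau = \log T$. In case (B) let $\tau = 1/(40\beta)$.

Let $X = {\rm SL}_n(\R)/{\rm SL}_n(\Z)$ be the space of lattices of covolume one, with its invariant probability measure. Let $\cN(L)$ be the number of reduced bases of $L \in X$, and let $\cN_n$ be the mean of $\cN(L)$. The mean is found by unfolding \cite{Ki, KV}. In cases (S) and (L) it is
\begin{equation}\label{mean}
\cN_n = \frac{T^{(n^3-n)/6}}{\xi(2) \cdots \xi(n)}\, e^{O(n \log n)}, \qquad \xi(s) = \pi^{-s/2} \Gamma(s/2) \zeta(s).
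\end{equation}
Throughout, $n$ is sufficiently large in terms of $\delta$ and $\beta$. Implied constants may depend on $\delta$ and $\beta$, but never on $n$.

\begin{theorem}\label{thm1}
In each of the cases {\rm (S), (L), (B)} we have
$$\Big( \int_X |\cN(L) - \cN_n|^2 \, dL \Big)^{1/2} \leq \cN_n \exp\Big( - \frac{\tau n^2}{8} + O(n^{3/2} \log n) \Big).$$
\end{theorem}

The problem was first studied by Kim and Venkatesh \cite[Theorem 1.1]{KV}. In case (S), and assuming the Riemann hypothesis, they obtained the bound $\cN_n e^{-an^2}$ for some $a > 0$. They expected the hypothesis to be removable, conjectured that their theorem holds for LLL-reduced bases, and asked for an analogue for BKZ reduction \cite[Section 1]{KV}. Theorem \ref{thm1} proves the conjecture, answers the question for every fixed block size, and uses nothing about the zeros of $\zeta(s)$.

A variance bound says nothing about a given lattice such as $\Z^n$. Our second result does. Let $\lambda_1(L) \leq \ldots \leq \lambda_n(L)$ denote the successive minima.

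\begin{theorem}\label{thm2}
In each of the cases {\rm (S), (L), (B)} there is $c = c(\delta, \beta) > 0$ such that
$$\cN(L) = \cN_n \big(1 + O(e^{-cn})\big)$$
uniformly for all $L \in X$ with $\lambda_n(L)/\lambda_1(L) \leq e^{cn}$.
\end{theorem}

We know of no earlier result of this kind, even conditionally in case (S). In Subsection \ref{sharp} we show, in cases (S) and (L), that an exponential bound on $\lambda_n/\lambda_1$ is necessary, and that the exponent in Theorem \ref{thm1} is optimal up to a factor of at most $4$.

Every LLL-reduced basis of $L \in X$ satisfies $|b_1| \leq T^{(n-1)/2}$, and experiments show that the LLL algorithm typically does exponentially better \cite{NS}. For a reduced basis chosen uniformly at random, the worst case is the rule.

\begin{theorem}\label{thm3}
In case {\rm (L)}, let $L$ be as in Theorem \ref{thm2} and let $y > 0$. The proportion of reduced bases of $L$ with $|b_1| \leq e^{-y} T^{(n-1)/2}$ is at most $n^{O(1)} e^{-yn/2} + O(e^{-cn})$.
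\end{theorem}

The qualitative form of this statement was proved in \cite{KV} for Siegel-reduced bases of a random lattice, under the Riemann hypothesis.

\subsection{The methods}
In case (S) the function $\cN$ is an incomplete Eisenstein series, and Kim and Venkatesh compute its spectral expansion explicitly. The conditions (L) and (B) involve the $u_{ij}$, so that cusp forms enter and no such computation is available. Nor can we afford to smooth the conditions at the precision $e^{-cn^2}$.

We use instead that the conditions involve only the $u_{ij}$ near the diagonal, and that the $a_i$ typically decrease geometrically. Conjugation by a rational diagonal matrix $d$ moves this decrease from the real place to the prime $2$. The result is an exact identity
$$\tfrac12 \cN = P \pi(d^{-1}) v,$$
where $\pi$ is the action of ${\rm SL}_n(\Q_2)$, $P$ is the average over ${\rm SL}_n(\Z_2)$, and $v$ has bounded level. This is a $2$-adic version of Margulis' thickening argument in which no boundary error arises. A positivity argument in the region of absolute convergence of the Eisenstein series gives $\| v \| \leq \cN_n e^{o(n^2)}$. The saving comes from $\lfloor n/2 \rfloor$ commuting copies of ${\rm SL}_2(\Q_2)$, a device taken from Oh \cite{Oh} and Clozel--Oh--Ullmo \cite{COU}. We pay for the level only inside these subgroups, which costs $e^{O(n)}$ rather than $e^{O(n^2)}$.

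For Theorem \ref{thm2} we test $\cN$ against a bump function of radius $e^{-cn}$ about $L$. Its norm is exponential in $n^3$, so a spectral gap is not enough. As in the lattice point count of Blomer and Lutsko \cite{BL} (see also \cite{JK}), we sort the spectrum by the M{\oe}glin--Waldspurger classification and estimate the mass of each part near $L$ from the geometric side of a pretrace formula. Here the estimate must be uniform in $n$. We obtain it from a Hecke operator at one very large prime and Poisson summation on the space of all matrices. In the manner of Sarnak and Xue \cite{SX}, the parts of the spectrum that decay slowly then turn out to carry little mass.

\section{Preliminaries}

\subsection{Notation}
Let $G = {\rm SL}_n$, let $A$ be the diagonal torus, let $N$ and $N^-$ be the upper and lower unipotent groups, and put $B = AN$. Let $N_\beta$ be the group of $u \in N$ with $u_{ij} = 0$ for $0 < j - i < \beta$. It is normal in $B$, and a coset $uN_\beta$ in $N$ is determined by the entries $u_{ij}$ with $j - i < \beta$, which we call the \emph{band entries}. We write $W$ for the Weyl group, $\rho = (\frac{n-1}{2}, \ldots, \frac{1-n}{2})$ and $x_+ = \max(x, 0)$. The symbol $\| . \|$ denotes the $L^2$-norm of a function and the operator norm of a matrix or an operator. Put
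$$\mathcal{B}_\eta = \{ h \in G(\R) : \| h \|, \| h^{-1} \| \leq e^{\eta} \}.$$

We view the columns of $g \in G(\R)$ as a basis of $g\Z^n$. In the decomposition $g = \kappa e^H u$ with $\kappa \in {\rm SO}(n)$ and $u \in N(\R)$ we have $H = H(g) = (\log a_1, \ldots, \log a_n)$ and $u = (u_{ij})$. We use the coordinates $t_k = H_k - H_{k+1}$ and the weights $\omega_k = k(n-k)$ for $1 \leq k < n$, and we define
$$\Phi(H) = \langle 2\rho, H \rangle = \sum_k \omega_k t_k, \qquad D(H) = \sum_{i < j} \big( \tau (j-i) - (H_i - H_j) \big)_+ .$$
Note that $\sum_k \omega_k = (n^3 - n)/6$.

Call a measurable function $F : G(\R) \rightarrow [0, 1]$ \emph{local} if it is left invariant under ${\rm SO}(n)$ and right invariant under $N(\Z) N_\beta(\R)$. For such $F$ let
$$E_F(g) = \sum_{\gamma \in G(\Z)/N(\Z)} F(g\gamma).$$
A bar will denote the mean value of a function. Unfolding gives
\begin{equation}\label{unfold}
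\overline{E_F} = \frac{1}{V} \int_{\R^{n-1}} \int_{N(\R)/N(\Z)} F(e^H u) e^{\Phi(H)} \, du \, dt, \qquad V = \frac{n}{2^{n-1}} \xi(2) \cdots \xi(n);
\end{equation}
see \cite[Section 3]{KV} for the volume.

We also work on $\cX = G(\A)/G(\Q)$ with its invariant probability measure. Functions on $X$ are identified with left $G(\widehat{\Z})$-invariant functions on $\cX$. The group $G(\Q_2)$ acts by $\pi(h) f(g) = f(h^{-1} g)$. Let $K = G(\Z_2)$, and for a power $q \geq 2$ of $2$ let $K(q)$ be the principal congruence subgroup. Let $P$ and $P_q$ be the averaging operators over $K$ and $K(q)$. The Iwasawa decomposition defines $H$ on each $G(\Q_p)$ by $H(\kappa a u) = (\log |a_i|_p)_i$. Summing over all places we obtain a function $H$ on $G(\A)$ which is right invariant under $B(\Q) N(\A)$.

\subsection{Flags}
For $i < j$ and integers $c_i, \ldots, c_j$ with $c_j \neq 0$ consider
\begin{equation}\label{ratio}
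\frac{|{\rm pr}_i(c_i b_i + \ldots + c_j b_j)|^2}{a_i^2} = \sum_{l = i}^j \frac{a_l^2}{a_i^2} \Big( \sum_{m = l}^j u_{lm} c_m \Big)^2.
\end{equation}
Let $\fm(g)$ be the minimum of \eqref{ratio} over all choices with $j - i < \beta$ in case (B), and over all choices with $j = i+1$ and $c_j = 1$ in case (L). In case (S) let $\fm(g) = \min_i a_{i+1}^2/a_i^2$. Put
$$\fS(x) = \{ g \in G(\R) : \fm(g) \geq x \}, \qquad \fS = \fS(\delta), \qquad \fS^+ = \fS(\delta - n^{-3}).$$
A size-reduced basis is reduced if and only if $\fm \geq \delta$. The number $\fm$ depends only on the flag of sublattices $\Z b_1 + \ldots + \Z b_i$, and each flag has exactly $2^n$ size-reduced bases. The characteristic function of each $\fS(x)$ is local, and
\begin{equation}\label{NE}
\cN = 2 E_{\mathbf{1}_{\fS}}.
\end{equation}
For $g = \kappa e^H u$ put $g[s] = \kappa e^{H - s\rho} u$. This lowers every $t_k$ by $s$.

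\begin{lemma}\label{lem1}
{\rm (a)} For $h \in \mathcal{B}_\eta$ we have $e^{-4\eta} \leq \fm(hg)/\fm(g) \leq e^{4\eta}$.

{\rm (b)} There are constants $C_0 \geq 1$ and $c_0 > 0$ such that for $g \in \fS^+$ and $s \geq 0$ we have $t_k \leq C_0$ for all $k$, and $\fm(g[s]) \geq \fm(g) + c_0 s$.
\end{lemma}

\textbf{Proof.} The quantities defining $\fm$ are quotients of squared distances from a vector to a subspace, and $h$ changes each distance by a factor between $e^{-\eta}$ and $e^{\eta}$. This proves (a). On $\fS^+$ we have $e^{-2t_k} \geq \delta - n^{-3}$ in case (S), and $e^{-2t_k} \geq \delta - n^{-3} - 1/4$ otherwise. This gives $C_0$. On passing to $g[s]$, no term on the right of \eqref{ratio} decreases, and the term $l = j$ increases by at least $(e^{2s} - 1) e^{-2\beta C_0}$. Case (S) is the same. \qed

\subsection{The profile of a reduced basis}
Let $M$ be the supremum of $\Phi(H(g))$ over $g \in \fS$. It is finite by Lemma \ref{lem1}, and it is non-negative since $1 \in \fS$.

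\begin{lemma}\label{lem2}
We have $V^{-1} e^{M} \leq \cN_n e^{O(n \log n)}$.
\end{lemma}

\textbf{Proof.} Take a size-reduced $g \in \fS$ with $\Phi \geq M - 1$, and replace it with $g[n^{-3}]$, so that $\fm(g) \geq \delta + c_0 n^{-3}$. Now vary each $t_k$ and each band entry by at most $n^{-4}$, and let the other entries of $u$ be arbitrary. Since $a_i/a_j \ll 1$ for $0 < j - i < \beta$, each diagonal $\beta \times \beta$ block of $e^H u$ is multiplied from the left by a scalar and a matrix $1 + O(n^{-4})$. So $\fm$ changes by a factor $1 + O(n^{-4})$, and we remain in $\fS$. This region has measure at least $n^{-4\beta n}$ with respect to $du\, dt$, and on it $\Phi \geq M - O(1)$. The claim follows from \eqref{unfold} and \eqref{NE}. \qed

\medskip

The next lemma says that a reduced basis loses volume whenever its Gram--Schmidt lengths fail to decrease at rate $\tau$.

\begin{lemma}\label{lem3}
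On $\fS^+$ we have $\Phi + D \leq M + O(n)$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{lem1}, a shift $g \mapsto g[s]$ with $s \ll n^{-3}$ maps $\fS^+$ into $\fS$, and it changes $\Phi + D$ by $O(1)$. So let $g \in \fS$. In cases (S) and (L) we have $t_k \leq \tau$, and equality can hold for all $k$ at once. Hence $D \leq \sum_k \omega_k (\tau - t_k) = M - \Phi$.

In case (B) we construct another element of $\fS$ on which $\Phi$ is at least $\Phi(H(g)) + D(H(g)) - O(n)$. We need two observations.

First, reduced flags can be glued. Put $J = \beta C_0$. Cut $\{1, \ldots, n\}$ into consecutive segments, and suppose that \eqref{ratio} is at least $\delta$ whenever $j - i < \beta$ and $i, j$ lie in the same segment. If $t_k \leq -J$ at every cut, then $\fm \geq \delta$, because for $i, j$ in different segments \eqref{ratio} is at least $a_j^2/a_i^2 \geq 1$.

Secondly, a segment is reduced if $t_k = 4\tau = 1/(10\beta)$ and $u_{k, k+1} = 1/2$ throughout, and all other $u_{ij}$ with $i<j$ vanish. Indeed, distinguishing the parity of $c_j$, we see that the last two terms of \eqref{ratio} add up to at least $\frac54 a_j^2/a_i^2 \geq \frac54 e^{-1/5} > 1$.

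If some $t_k$ is less than $-J$, we may raise it to $-J$ by the first observation. Raising $t_k$ by $x$ increases $\Phi$ by $\omega_k x$ and lowers $D$ by at most $\omega_k x$. So we may assume $-J \leq t_k \leq C_0$ for all $k$.

Fix an integer $m$ with $4\tau(m - 2) - 2J \geq 3\tau m$. Split the indices $k$ into intervals $I$ of length $m$, leaving fewer than $m$ over. Put $t_I = \sum_{k \in I} t_k$, and call $I$ bad if $t_I < 2\tau m$. For $i < j$ we have
$$\sum_{i \leq k < j} (\tau - t_k) \leq \sum_{\substack{I \subseteq [i, j) \\ I \text{ bad}}} (2\tau m - t_I) - \tau m \, \#\{ I \subseteq [i, j) \} + O(1).$$
The last two terms have a positive sum only if $j - i \ll 1$. If $\omega_I$ denotes the number of pairs $i<j$ with $I \subseteq [i, j)$, it follows that
$$D \leq \sum_{I \text{ bad}} \omega_I (2\tau m - t_I) + O(n).$$
In each bad interval we now set the first and the last $t_k$ equal to $-J$, and insert between these two cuts the segment from the second observation. The new flag is reduced, and the new value of $t_I$ is at least $3\tau m$. Since $\omega_k = \omega_I + O(n)$ for $k \in I$, the function $\Phi$ has increased by at least
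$$\sum_{I \text{ bad}} \big( \omega_I (3\tau m - t_I) - O(n) \big) \geq D - O(n) + \sum_{I \text{ bad}} \big( \tau m \omega_I - O(n) \big).$$
The terms of the last sum are positive, except for $O(1)$ intervals near the two ends. The new value of $\Phi$ is at most $M$, and the lemma follows. \qed

\subsection{The spectrum}\label{spectrum}
The space $L^2(X)$ is also the space of vectors in $L^2({\rm PGL}_n(\A)/{\rm PGL}_n(\Q))$ that are unramified at all finite places. By Langlands \cite{La2} it is spanned by wave packets of Eisenstein series, unitarily induced from the discrete spectrum of Levi subgroups (the full group included). By M{\oe}glin and Waldspurger \cite{MW}, the discrete spectrum of a general linear group consists of the Speh representations, each built from a unitary cuspidal representation and a length. Sorting by the largest length $r$ that occurs, we get an orthogonal decomposition
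$$L^2(X) = \cH_1 \oplus \ldots \oplus \cH_n$$
which is preserved by all Hecke operators. The space $\cH_n$ consists of the constants.

The Satake parameters $(p^{\mu_1}, \ldots, p^{\mu_n})$ at a prime $p$ that occur in $\cH_r$ have the following form. The $\mu_i$ fall into strings
\begin{equation}\label{string}
z_b + \frac{r_b - 1}{2}, \quad z_b + \frac{r_b - 3}{2}, \quad \ldots, \quad z_b + \frac{1 - r_b}{2}
\end{equation}
with $\sum_b r_b = n$ and $\max_b r_b = r$. We have $\sum_b r_b \Re z_b = 0$, and $|\Re z_b| \leq 1/2$ by Jacquet and Shalika \cite{JS}. A string of length greater than $n/2$ comes from a unitary character of ${\rm GL}_1$, so for such a string $\Re z_b = 0$.

\begin{lemma}\label{lem4}
For such $\mu$, the vector $\Re \mu$ lies in the convex hull of the $W$-orbit of $\frac{r+2}{n} \rho$.
\end{lemma}

\textbf{Proof.} We must show that any $j$ entries of $\Re \mu$ add up to at most $\frac{r+2}{n} \cdot \frac{j(n-j)}{2}$. Suppose that $j_b$ of them lie in the string $b$. The $z_b$ contribute at most $\frac12 \min(j, n-j) \leq j(n-j)/n$. By the Cauchy--Schwarz inequality, the rest contributes at most
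$$\frac12 \sum_b j_b (r_b - j_b) \leq \frac{r}{2} \sum_b \Big( j_b - \frac{j_b^2}{r_b} \Big) \leq \frac{r}{2} \Big( j - \frac{j^2}{n} \Big).$$
Adding the two bounds proves the lemma. \qed

\section{Hecke operators}

\subsection{Decay at the prime 2}\label{two}
Put $\tau' = \tau - n^{-1/2} \log n$. Let $e_i$ be the integer obtained by rounding $\tau' \rho_i/\log 2$ towards zero, and let
$$\mathbf{e} = (e_1, \ldots, e_n), \qquad d = {\rm diag}(2^{e_1}, \ldots, 2^{e_n}) \in G(\Q_2).$$
Then $e_1 \geq \ldots \geq e_n$ and $e_{n+1-i} = -e_i$. We fix a power $q \geq 2$ of $2$, independent of $n$, such that
\begin{equation}\label{q}
2^{e_i - e_j} \leq q \quad \text{for } 0 < j - i < \beta.
\end{equation}

\begin{lemma}\label{lem5}
On the orthogonal complement of the constants in $L^2(\cX)$ we have
$$\| P_q \pi(d) P \| \leq \exp\big( - \tau n^2/8 + O(n^{3/2} \log n) \big).$$
\end{lemma}

\textbf{Proof.} For $i \leq n/2$ let $G_i \cong {\rm SL}_2(\Q_2)$ be the subgroup acting on the coordinates $i$ and $n+1-i$. These groups commute, and $d = \prod_i d_i$ with $d_i = {\rm diag}(2^{e_i}, 2^{-e_i}) \in G_i$.

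By strong approximation, our space has no non-zero $G(\Q_2)$-invariant vector. For $n \geq 3$, the restriction of any such unitary representation to $G_i$ is weakly contained in the regular representation; see \cite{Oh}. (The group $G_i$ lies in a subgroup $G_i \ltimes \Q_2^2$, and $\Q_2^2$ fixes no non-zero vector by the Howe--Moore theorem. By Mackey theory the restriction to $G_i$ is then induced from a unipotent subgroup.)

Let $P^{(i)}$ and $P_q^{(i)}$ be the averages over $K \cap G_i$ and $K(q) \cap G_i$. The measure defining $P_q^{(i)} \pi(d_i) P^{(i)}$ is at most $q^3$ times the one defining $P^{(i)} \pi(d_i) P^{(i)}$. In the regular representation, the norm of the latter is the value $(1 + \frac23 e_i) 2^{-e_i}$ of Harish-Chandra's function. Therefore
$$\| P_q \pi(d) P \| \leq \prod_{i \leq n/2} \| P_q^{(i)} \pi(d_i) P^{(i)} \| \leq \prod_{i \leq n/2} q^3 (1 + e_i) 2^{-e_i}.$$
Finally, $\sum_{i \leq n/2} e_i \log 2 = \tau' n^2/8 + O(n)$. \qed

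\begin{lemma}\label{lem6}
There is a constant $a > 0$ such that $\| P_q \pi(d) f \| \leq e^{-akn^2} \| f \|$ for all $1 \leq k < n$ and $f \in \cH_{n-k}$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{lem5} we may assume that $k \geq k_0$ for a large constant $k_0 \geq 4$. We have $\| P_q \pi(d) f \|^2 = \langle \mathcal{T} f, f \rangle$ with the spherical Hecke operator $\mathcal{T} = P \pi(d^{-1}) P_q \pi(d) P$. Let
$$\phi_\mu(g) = \int_K e^{-\langle \mu + \rho, H(g\kappa) \rangle} d\kappa$$
be the spherical function on $G(\Q_2)$. The eigenvalue of $\mathcal{T}$ at $\mu$ is the average of $\phi_\mu(d^{-1} \kappa d)$ over $\kappa \in K(q)$. In absolute value this is at most
$$q^{n^2} \int_K \phi_{\Re \mu}(d^{-1} \kappa d) \, d\kappa = q^{n^2} \phi_{\Re \mu}(d^{-1}) \phi_{\Re \mu}(d) = q^{n^2} \phi_{\Re \mu}(d)^2,$$
since $d^{-1} \in KdK$. For real $\sigma$, the function $\sigma \mapsto \phi_\sigma(d)$ is convex and $W$-invariant. So Lemma \ref{lem4} gives $\phi_{\Re \mu}(d) \leq \phi_{\theta \rho}(d)$ with $\theta = \max(\frac12, \frac{n-k+2}{n}) \leq 1 - \frac{k}{2n}$.

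Macdonald's formula \cite{Ma} states that for regular $\sigma$
$$\phi_\sigma(d) = \frac{1}{C} \sum_{w \in W} \mathbf{c}(w\sigma) 2^{\langle w\sigma - \rho, \mathbf{e} \rangle}, \qquad \mathbf{c}(\sigma) = \prod_{i<j} \frac{1 - 2^{-1 - \sigma_i + \sigma_j}}{1 - 2^{-\sigma_i + \sigma_j}},$$
with a normalizing constant $C \geq 1$. For $\sigma = w\theta\rho$ we have $|\sigma_i - \sigma_j| \geq 1/2$, so each factor of $\mathbf{c}(\sigma)$ is at most $4$ in absolute value. As $\langle \rho, \mathbf{e} \rangle \log 2 = \tau' n^3/12 + O(n^2)$, we obtain
$$\phi_{\theta\rho}(d) \leq n! \, 2^{n^2} 2^{-(1 - \theta) \langle \rho, \mathbf{e} \rangle} \leq \exp\big( - \tau' k n^2/24 + O(n^2) \big).$$
For $k_0$ large enough this proves the lemma. \qed

\subsection{A density estimate}
Normalize the Haar measure $dh$ on $G(\R)$ so that $X$ has volume one. Let $\nu_\eta$ be the characteristic function of $\mathcal{B}_\eta$, divided by its volume. For $L \in X$ define $\Delta_L \in L^2(X)$ by
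$$\langle f, \Delta_L \rangle = \int_{G(\R)} f(hL) \nu_\eta(h) \, dh,$$
and let $\Delta_{L, r}$ be its projection to $\cH_r$.

\begin{lemma}\label{lem7}
Let $c > 0$, let $n$ be large in terms of $c$, and let $\eta = e^{-cn}$. If $\lambda_n(L)/\lambda_1(L) \leq e^{cn}$, then
$$\| \Delta_{L, n-k} \| \leq e^{19ckn^2} \quad \text{for } 1 \leq k < n.$$
\end{lemma}

\textbf{Proof.} Unfolding gives, for $L_1, L_2 \in X$,
\begin{equation}\label{kernel}
\langle \Delta_{L_1}, \Delta_{L_2} \rangle = \sum_{\substack{x \in G(\R) \\ xL_1 = L_2}} \Psi(x), \qquad \Psi(x) = \int \nu_\eta(h) \nu_\eta(hx) \, dh.
\end{equation}

\emph{Step 1: Poisson summation.} We claim that there is $R \ll n^3/\eta$ such that every lattice $\Lambda$ in the space $M_n(\R)$ of all matrices satisfies
\begin{equation}\label{poisson}
\sum_{x \in \Lambda \cap G(\R)} \Psi(x) \ll \frac{\#\{ Y \in \Lambda^* : \| Y \| \leq nR \}}{{\rm covol}(\Lambda)}.
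\end{equation}
Here $\Lambda^*$ is the dual lattice for the pairing ${\rm tr}(xY)$.

Put $\eta' = \eta/n^2$. In Cartan coordinates the Haar measure has density $\prod_{i<j} |\sinh(H_i - H_j)|$, so by scaling we get ${\rm vol}(\mathcal{B}_{\eta + \eta'}) \ll {\rm vol}(\mathcal{B}_\eta)$. Hence $\Psi(x) \ll \Psi'(xy)$ for all $y \in \mathcal{B}_{\eta'}$, where $\Psi'(x) = \int \nu_\eta(h) \nu_{\eta + \eta'}(hx) \, dh$ has integral one over $G(\R)$.

Extend $\Psi'$ to $M_n(\R)$ by $\Psi'(th) = \Psi'(h)$ for $|t - 1| \leq n^{-2}$ and $h \in G(\R)$, and by zero elsewhere. The Lebesgue measure is $n \zeta(2) \cdots \zeta(n) t^{n^2 - 1} dt \, dh$ by \cite{Si}, so the extension has integral $O(1)$. If $x \in \mathcal{B}_{2\eta}$ and $\| x' - x \| \leq \eta'/10$, then $x' = txy$ with $|t - 1| \leq n^{-2}$ and $y \in \mathcal{B}_{\eta'}$. Thus $\Psi(x) \ll \Psi'(x')$.

Fix an even Schwartz function $f_0 \geq 0$ on $\R$ of integral one whose Fourier transform is supported in $[-1, 1]$. Let $\mathcal{K}(x) = \prod_{i, j} R f_0(R x_{ij})$. If $R$ is a large constant multiple of $n/\eta'$, then by Chebyshev's inequality half of the mass of $\mathcal{K}$ lies in $\| x \| \leq \eta'/10$. Since $\Psi$ is supported in $\mathcal{B}_{2\eta}$, we get
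$$\Psi(x) \ll \int_{M_n(\R)} \Psi'(x') \mathcal{K}(x' - x) \, dx'.$$
We sum the right hand side over all $x \in \Lambda$ and apply Poisson summation. The Fourier transform of $\mathcal{K}$ is bounded by $1$ and supported in $\| Y \| \leq nR$, and \eqref{poisson} follows.

\emph{Step 2: matrices of given rank.} Choose a prime $\ell$ with $e^{9cn^2} \leq \ell \leq 2e^{9cn^2}$. Let $\mathcal{Y}$ be the set of $Y \in {\rm End}(L)$ with $\| Y \| \leq nR$, and let ${\rm rk}\, Y$ be the rank of $Y$ on $L/\ell L$. We claim that
\begin{equation}\label{rank}
\sum_{Y \in \mathcal{Y}} \ell^{-{\rm rk}\, Y} \leq 2.
\end{equation}
We have $\lambda_1(L) \leq \sqrt{n}$ and $\lambda_n(L) \geq 1$, and $\lambda_1(L) \lambda_n(L^*) \leq n$ by \cite{Ba}. So $L$ and $L^*$ contain linearly independent vectors $v_1, \ldots, v_n$ and $v_1', \ldots, v_n'$, respectively, of length at most $ne^{cn}$. They generate sublattices of index at most $(ne^{cn})^n < \ell$, and hence are bases modulo $\ell$.

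The integer matrix $(\langle Yv_i, v_j' \rangle)$ determines $Y$, and its rank modulo $\ell$ is ${\rm rk}\, Y$. Its entries lie in a fixed interval containing at most $e^{4cn} < \ell$ integers, so it is determined by its reduction modulo $\ell$. A matrix of rank $j$ over a field is determined by $j$ rows and $j$ columns meeting in an invertible submatrix. So at most $(n^2 e^{8cn^2})^j$ elements of $\mathcal{Y}$ have rank $j$, which gives \eqref{rank}.

\emph{Step 3: the geometric side.} By \eqref{kernel}, \eqref{poisson} with $\Lambda = {\rm End}(L)$, and \eqref{rank}, we have
\begin{equation}\label{trivial}
\| \Delta_L \|^2 \ll \#\mathcal{Y} \ll \ell^n.
\end{equation}
Let $L_1$ run over the sublattices of index $\ell$ in $L$; there are $(\ell^n - 1)/(\ell - 1)$ of them. Let $\mathcal{T}_\ell f(L)$ be the average of the $f(\ell^{-1/n} L_1)$. Then $\mathcal{T}_\ell^* \Delta_L$ is the average of the $\Delta_{\ell^{-1/n} L_1}$, and \eqref{kernel} gives
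$$\| \mathcal{T}_\ell^* \Delta_L \|^2 \leq \ell^{2 - 2n} \sum_{L_1} \ \sum_{x \in {\rm Hom}(L_1, L) \cap G(\R)} \Psi(x).$$
The lattice ${\rm Hom}(L_1, L)$ has covolume $\ell^{-n}$, and its dual is ${\rm Hom}(L, L_1) \subseteq {\rm End}(L)$. A given $Y$ maps $L$ into at most $2\ell^{n - 1 - {\rm rk}\, Y}$ of the $L_1$. So \eqref{poisson} and \eqref{rank} yield
\begin{equation}\label{amplified}
\| \mathcal{T}_\ell^* \Delta_L \|^2 \ll \ell^{2 - 2n} \ell^n \sum_{Y \in \mathcal{Y}} \ell^{n - 1 - {\rm rk}\, Y} \ll \ell.
\end{equation}

\emph{Step 4: the spectral side.} The eigenvalue of $\mathcal{T}_\ell$ at $\mu$ is
$$\frac{\ell - 1}{\ell^n - 1} \, \ell^{(n-1)/2} \sum_{i=1}^n \ell^{\mu_i}.$$
Suppose that $r = n - k \geq 2n/3$. By \eqref{string}, one $\mu_i$ has real part $(r-1)/2$ and all others have real part at most $(r-3)/2$. The eigenvalue is therefore at least $\frac14 \ell^{-k/2}$ in absolute value, and \eqref{amplified} gives $\| \Delta_{L, r} \| \ll \ell^{(k+1)/2}$. If $k > n/3$, then \eqref{trivial} gives $\| \Delta_{L, r} \| \ll \ell^{3k/2}$. In both cases $\| \Delta_{L, r} \| \ll \ell^{2k}$, which proves the lemma. \qed

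\section{Incomplete Eisenstein series}

\subsection{A second moment}
By a \emph{cell} we mean a cube of side $n^{-3}$ in the coordinates $t_k$. For a cell $\cC$, let $\chi$ be the characteristic function of the set of $g \in G(\A)$ with $H(g) \in \cC$ and $g_2 \in K(q) B(\Q_2)$. Put
$$\mathcal{E}_{\cC}(g) = \sum_{\gamma \in G(\Q)/B(\Q)} \chi(g\gamma).$$
The set $K(q)B(\Z_2)$ has measure $\iota$ in $K$, say, and $1/\iota$ is exponential in $n^2$. The point of the next lemma is that this factor does not appear.

\begin{lemma}\label{lem8}
Let $\varepsilon = n^{-3}$, and let $Z \in \cC$ be a point with $t_k \leq C_0$ for all $k$. Then
$$\| \mathcal{E}_{\cC} \|^2 \leq (\overline{\mathcal{E}_{\cC}})^2 \exp\Big( (1 + \varepsilon) \sum_{i<j} \big( \log(qn) - (Z_i - Z_j) \big)_+ + O(n \log n) \Big).$$
\end{lemma}

\textbf{Proof.} Averaging over $K$ and using \eqref{unfold}, we find
\begin{equation}\label{meanE}
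\overline{\mathcal{E}_{\cC}} = \iota V^{-1} e^{\Phi(Z) + O(n \log n)}.
\end{equation}
We unfold one factor in $\| \mathcal{E}_{\cC} \|^2$. Since $\chi$ is right $N(\A)$-invariant, the other factor may be replaced with its constant term along $N$. The Bruhat decomposition then gives
\begin{equation}\label{bruhat}
\| \mathcal{E}_{\cC} \|^2 \leq \overline{\mathcal{E}_{\cC}} \sup_{H(g) \in \cC} \sum_{w \in W} \int_{U_w(\A)} \chi(gwu) \, du, \qquad U_w = N^- \cap w^{-1} N w,
\end{equation}
with representatives $w \in G(\Z)$. Let $R_w$ be the set of positive roots $\alpha$ with $w^{-1}\alpha > 0$. Then $\sum_{\alpha \in R_w} \alpha = \rho + w\rho$, and $U_w$ has codimension $|R_w|$ in $N^-$.

Put $\lambda = (1 + \varepsilon)\rho$. Let $f = \prod_v f_v$, where $f_v(g) = e^{-\langle \lambda + \rho, H(g) \rangle}$ for $v \neq 2$, and $f_2$ is the same expression multiplied by the characteristic function of $K(q) B(\Q_2)$. The linear forms $\langle w\lambda + \rho, H \rangle$ vary by $O(1)$ on a cell, so $\chi \ll e^{\langle \lambda + \rho, Z \rangle} f$. Write $g = \kappa b$ with $\kappa \in {\rm SO}(n) \times G(\widehat{\Z})$ and $b \in B(\A)$. The usual change of variables in the intertwining integral shows that
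\begin{equation}\label{inter}
\int_{U_w(\A)} \chi(gwu) \, du \ll e^{\langle \lambda - w\lambda, Z \rangle} \prod_v \int_{U_w(\Q_v)} f_v(\kappa_v w u) \, du.
\end{equation}

For $v \neq 2$ the local integrals are given by the Gindikin--Karpelevich formula \cite{La1}. The corresponding unramified factor at $2$ is at least $1$. So the product over $v \neq 2$ is at most
$$\prod_{\alpha > 0, \, w\alpha < 0} \varrho\big( (1 + \varepsilon) \, {\rm ht}\, \alpha \big), \qquad \varrho(s) = \frac{\xi(s)}{\xi(s+1)},$$
where ${\rm ht}\, \alpha = j - i$ for the root $\alpha = (i, j)$. The function $\varrho$ is decreasing for $s > 1$, it is at least $1/n$ for $1 < s \leq n$, and $\varrho(1 + \varepsilon) \ll n^3$. Moreover,
$$\prod_{h = 2}^{n-1} \varrho(h)^{n - h} = \frac{\xi(2)^{n-1}}{\xi(2) \cdots \xi(n)}.$$
Completing the product to all positive roots, we obtain the bound
\begin{equation}\label{odd}
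n^{|R_w|} V^{-1} e^{O(n \log n)}.
\end{equation}

For $v = 2$ put $\kappa' = \kappa_2 w \in K$ and $U_w' = N^- \cap w^{-1} N^- w$. Multiplication $U_w' \times U_w \rightarrow N^-$ is a measure-preserving bijection. Since $K(q)$ is normal in $K$, we have $f_2(\kappa' u' u) = f_2(\kappa' u)$ for $u' \in U_w'(\Q_2) \cap K(q)$, a set of measure $q^{-|R_w|}$. Hence
$$\int_{U_w(\Q_2)} f_2(\kappa' u) \, du \leq q^{|R_w|} \int_{N^-(\Q_2)} f_2(\kappa' u) \, du.$$
As $\langle \rho, H(u) \rangle \geq 0$ on $N^-(\Q_2)$, the last integral does not decrease if we replace $\lambda$ with $\rho$. It then becomes the $G(\Q_2)$-invariant integral of a density on the flag variety, which is a constant multiple of the integral over $K$. The integral over $K$ is $\iota$. By the Gindikin--Karpelevich formula the constant is
$$\prod_{h=1}^{n-1} \Big( \frac{1 - 2^{-h-1}}{1 - 2^{-h}} \Big)^{n - h} \leq 2^{n-1}.$$
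So the factor at $2$ in \eqref{inter} is at most $2^n q^{|R_w|} \iota$.

Together with \eqref{meanE}--\eqref{odd}, this gives
$$\| \mathcal{E}_{\cC} \|^2 \leq (\overline{\mathcal{E}_{\cC}})^2 e^{O(n \log n)} \max_{w \in W} \, (qn)^{|R_w|} e^{\langle \lambda - w\lambda - 2\rho, Z \rangle}.$$
Finally,
$$\langle \lambda - w\lambda - 2\rho, Z \rangle = \varepsilon \Phi(Z) - (1 + \varepsilon) \sum_{\alpha \in R_w} \alpha(Z),$$
and $\varepsilon \Phi(Z) \leq C_0$. The lemma follows. \qed

\subsection{Transfer to the prime 2}
Let $d$ and $q$ be as in Subsection \ref{two}.

\begin{lemma}\label{lem9}
Let $F$ be a local function that vanishes outside $\fS^+$. There is a $K(q)$-invariant function $v \in L^2(\cX)$ such that
$$E_F = P \pi(d^{-1}) v, \qquad \| v \| \leq \cN_n \, e^{O(n^{3/2} \log n)}.$$
\end{lemma}

\textbf{Proof.} We first construct $v = v_F$ for an arbitrary local $F$. Define $\varphi$ on $G(\A)/N(\Q)$ by $\varphi(g_\infty, \kappa) = F(g_\infty)$ for $\kappa \in G(\widehat{\Z})$, and by $\varphi = 0$ outside $(G(\R) \times G(\widehat{\Z})) N(\Q)$. This is well defined because $F$ is right $N(\Z)$-invariant, and
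$$E_F(g) = \sum_{\gamma \in G(\Q)/N(\Q)} \varphi(g\gamma).$$
The function $\varphi$ is left $G(\widehat{\Z})$-invariant. By strong approximation for $N_\beta$, it is also right $N_\beta(\A)$-invariant. Put
$$\Omega = K(q) \, d \, A(\Z_2) N(\Q_2), \qquad \psi(g) = \varphi(d^{-1} g) \mathbf{1}_\Omega(g_2),$$
where $d$ acts only at the place $2$.

Write an element of $K(q)$ as a product of a lower unipotent, a diagonal and an upper unipotent element of $K(q)$. The conjugation $x \mapsto d^{-1} x d$ keeps the first two factors in $K$. By \eqref{q} it keeps the band entries of the third factor integral. Thus
\begin{equation}\label{conj}
d^{-1} K(q) d \subseteq K N_\beta(\Q_2).
\end{equation}
If $g_2 = \kappa d b$ with $\kappa \in K(q)$ and $b \in A(\Z_2) N(\Q_2)$, then \eqref{conj} shows that $d^{-1} g_2 \in K b N_\beta(\Q_2)$. So $\psi(g)$ does not depend on $\kappa$, and $\psi$ is left $K(q)$-invariant.

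The set $d^{-1}\Omega$ is open, right $N(\Q_2)$-invariant and contained in $K N(\Q_2)$. Let $\iota' > 0$ be the measure of its intersection with $K$. Since $\pi(d^{-1})\psi(g) = \varphi(g) \mathbf{1}_{d^{-1}\Omega}(g_2)$, we have $P \pi(d^{-1}) \psi = \iota' \varphi$. Therefore
$$v_F(g) = \frac{1}{\iota'} \sum_{\gamma \in G(\Q)/N(\Q)} \psi(g\gamma)$$
is $K(q)$-invariant and satisfies $P \pi(d^{-1}) v_F = E_F$. In particular $\overline{v_F} = \overline{E_F}$.

It remains to bound the norm when $F$ vanishes outside $\fS^+$. Tile the orthant $\{ t_k \leq C_0 \text{ for all } k\}$ by cells. Keep those cells $\cC$ that meet $H(\fS^+)$, and choose a point $H_{\cC} \in \cC \cap H(\fS^+)$ in each. The map $F \mapsto v_F$ is additive and monotone. Hence $0 \leq v_F \leq \sum_{\cC} v_{\cC}$, where $v_{\cC}$ belongs to the local function $\mathbf{1}_{\cC}(H(g))$.

For this function, $\psi(g) = 1$ precisely if
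$$H(g_\infty) \in \cC, \quad g_2 \in K(q) B(\Q_2), \quad H(g_2) = -\mathbf{e} \log 2, \quad H(g_p) = 0 \ \ (p > 2),$$
and $\psi(g) = 0$ otherwise. Summing first over $A(\Q)$, we see that $v_{\cC}$ is a constant multiple of $\mathcal{E}_{\cC'}$ with $\cC' = \cC - \mathbf{e} \log 2$. We apply Lemma \ref{lem8} to $\cC'$ and $Z = H_{\cC} - \mathbf{e} \log 2$. Since $(e_i - e_j) \log 2 \leq \tau'(j - i) + 2$, the sum in that lemma is at most
$$D(H_{\cC}) + \sum_{i<j} \big( \log(qn) + 2 - (\tau - \tau')(j - i) \big)_+ = D(H_{\cC}) + O(n^{3/2} \log n).$$
By \eqref{unfold} we have $\overline{v_{\cC}} \ll V^{-1} e^{\Phi(H_{\cC})}$, and so
$$\| v_{\cC} \| \leq V^{-1} \exp\Big( \Phi(H_{\cC}) + \frac23 D(H_{\cC}) + O(n^{3/2} \log n) \Big).$$
By Lemma \ref{lem3} and $M \geq 0$, at the point $H_{\cC}$ we have
$$\Phi + \frac23 D \leq M + \frac13 (\Phi - M) + O(n) \leq M + n^{-3} \Phi + O(n).$$
The sum of $\exp(n^{-3} \Phi(H_{\cC}))$ over all cells is bounded by a product of $n-1$ geometric series, each of size $O(n^6)$. Thus $\| v_F \| \leq V^{-1} e^{M + O(n^{3/2} \log n)}$, and Lemma \ref{lem2} completes the proof. \qed

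\section{The count of reduced bases}

\subsection{Proof of Theorem \ref{thm1}}
Apply Lemma \ref{lem9} to $F = \mathbf{1}_{\fS}$. By \eqref{NE} we have
$$\cN - \cN_n = 2 P \pi(d^{-1}) P_q (v - \overline{v}).$$
The operator $P \pi(d^{-1}) P_q$ is the adjoint of the one in Lemma \ref{lem5}, and $\| v - \overline{v} \| \leq \| v \|$. The theorem follows.

\subsection{Proof of Theorem \ref{thm2}}
Let $a$ be as in Lemma \ref{lem6}. Put $c = a/40$ and $\eta = e^{-cn}$, and suppose that $\lambda_n(L)/\lambda_1(L) \leq e^{cn}$. Let $F$ be any local function that vanishes outside $\fS^+$. The projection of $\Delta_L$ to the constants is $1$. Hence Lemmas \ref{lem6}, \ref{lem7} and \ref{lem9} give
\begin{equation}\label{point}
\begin{split}
\big| \langle E_F, \Delta_L \rangle - \overline{E_F} \big| & \leq \sum_{k=1}^{n-1} \big| \langle v, P_q \pi(d) \Delta_{L, n-k} \rangle \big| \\
& \leq \| v \| \sum_{k \geq 1} e^{-(a - 19c) k n^2} \leq \cN_n e^{-an^2/2}.
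\end{split}
\end{equation}

Let $F_{\pm}$ be the characteristic function of $\fS(\delta e^{\mp 4\eta}) \subseteq \fS^+$. By Lemma \ref{lem1}(a) we have $F_-(hg) \leq \mathbf{1}_{\fS}(g) \leq F_+(hg)$ for $h \in \mathcal{B}_\eta$, so that
$$\langle E_{F_-}, \Delta_L \rangle \leq \tfrac12 \cN(L) \leq \langle E_{F_+}, \Delta_L \rangle.$$
By Lemma \ref{lem1}(b), a shift $g \mapsto g[s]$ with $s \ll \eta$ maps $\fS(\delta e^{-4\eta})$ into $\fS(\delta e^{4\eta})$. So \eqref{unfold} shows that
$$\overline{E_{F_-}} \leq \tfrac12 \cN_n \leq \overline{E_{F_+}} \leq e^{O(\eta n^3)} \, \overline{E_{F_-}}.$$
With \eqref{point} we conclude that $\cN(L) = \cN_n (1 + O(n^3 e^{-cn}))$. This proves Theorem \ref{thm2} with the constant $c/2$.

\subsection{Proof of Theorem \ref{thm3}}
We keep the notation of the previous subsection. Let $F$ be the product of $F_+$ and the characteristic function of the condition $H_1 \leq \frac{n-1}{2} \log T - y + \eta$. This is a local function, and the number of bases to be counted is at most $2 \langle E_F, \Delta_L \rangle$. By \eqref{point} and Theorem \ref{thm2}, it suffices to show that
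\begin{equation}\label{tail}
\overline{E_F} \leq n^{O(1)} e^{-yn/2} \, \overline{E_{F_+}}.
\end{equation}

Put $T' = (\delta e^{-4\eta} - 1/4)^{-1/2} \geq T$ and $x_k = \log T' - t_k$. Consider the probability measure proportional to $F_+ e^{\Phi} \, du \, dt$. The Lov\'asz condition at $k$ involves only $t_k$ and $u_{k, k+1}$. It forces $x_k \geq 0$, and then the admissible $u_{k, k+1}$ modulo $1$ have measure $\asymp \min(x_k, 1)$. So the $x_k$ are independent, and up to bounded factors the density of $x_k$ is proportional to $\min(x, 1) e^{-\omega_k x}$ on $x \geq 0$. In particular, $e^{\omega_k x_k/2}$ has bounded expectation. By Jensen's inequality, $e^{\omega_k x_k/(2k)}$ has expectation at most $e^{O(1/k)}$.

Since $H_1 = \sum_k (1 - k/n) t_k$, on the set where $F = 1$ we have
$$\sum_k \frac{\omega_k x_k}{2k} = \frac{n}{2} \Big( \frac{n-1}{2} \log T' - H_1 \Big) \geq \frac{n}{2} (y - \eta).$$
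Markov's inequality, applied to the exponential of the left hand side, gives \eqref{tail}.

\subsection{Sharpness}\label{sharp}
Consider case (S) or (L). Suppose that $L$ has a primitive vector $v$ with $\frac12 T^{-n} < |v| < T^{-n}$. Suppose also that the projection $L'$ of $L$ orthogonal to $v$, rescaled to covolume one, satisfies $1 \leq \lambda_1(L') \leq \lambda_{n-1}(L') \leq n$. Then every vector of $L$ outside $\Z v$ has length at least $1$. A reduced basis has $|b_1| \leq T^{n-1} \lambda_1(L) < 1$, so it begins with $\pm v$. By Theorem \ref{thm2} and \eqref{mean},
$$\cN(L) \leq 2\cN(L') \ll \cN_{n-1} = o(\cN_n).$$
As $\lambda_n(L)/\lambda_1(L) \ll nT^n$, the hypothesis of Theorem \ref{thm2} cannot be weakened beyond the value of $c$.

By Siegel's mean value theorem \cite{Si}, applied to a lattice and its dual, and by \cite{Ba}, a random lattice of rank $n-1$ satisfies the condition on $L'$ with probability $1 - o(1)$. Unfolding over $v$ shows that the lattices $L$ above form a set of measure $T^{-n^2} e^{O(n \log n)}$. Hence the left hand side in Theorem \ref{thm1} is at least $\cN_n \exp(-\tau n^2/2 + O(n \log n))$.

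\begin{thebibliography}{COU}

\bibitem[Ba]{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BL]{BL} V. Blomer, C. Lutsko, \emph{Hyperbolic lattice point counting in unbounded rank}, arXiv preprint (2023).

\bibitem[COU]{COU} L. Clozel, H. Oh, E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem[JK]{JK} S. Jana, A. Kamber, \emph{Optimal Diophantine exponents for ${\rm SL}(n)$}, {\tt arXiv:2211.05106}.

\bibitem[Ki]{Ki} S. Kim, \emph{On the shape of a high-dimensional random lattice}, PhD thesis, Stanford University (2015).

\bibitem[KV]{KV} S. Kim, A. Venkatesh, \emph{The behavior of random reduced bases}, Int. Math. Res. Not. (2018), {\tt arXiv:1608.00767}.

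\bibitem[La1]{La1} R. P. Langlands, \emph{Euler products}, Yale University Press (1971).

\bibitem[La2]{La2} R. P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. \textbf{544}, Springer (1976).

\bibitem[LLL]{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. \textbf{2}, Madras (1971).

\bibitem[MW]{MW} C. M{\oe}glin, J.-L. Waldspurger, \emph{Le spectre r\'esiduel de ${\rm GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem[NS]{NS} P. Q. Nguyen, D. Stehl\'e, \emph{LLL on the average}, in: Algorithmic number theory, Lecture Notes in Comput. Sci. \textbf{4076}, Springer (2006), 238--256.

\bibitem[Oh]{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

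\bibitem[SX]{SX} P. Sarnak, X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem[SE]{SE} C. P. Schnorr, M. Euchner, \emph{Lattice basis reduction: improved practical algorithms and solving subset sum problems}, Math. Programming \textbf{66} (1994), 181--199.

\bibitem[Si]{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\end{thebibliography}
\end{document}
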